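\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aff}{\mathbb{A}}

\title[Canonical dimension by counting fixed points]{Canonical dimension of middle generalized Severi-Brauer varieties by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a central division algebra $A$ over an arbitrary field, of index $2e$ a power of $2$, and the variety $X_e(A)$ of its right ideals of reduced dimension $e$. Mathews proved that $X_e(A)$ is $2$-incompressible, and this is also a case of a theorem of Karpenko. Both proofs rest on decompositions of Chow motives. We give a short proof that uses neither motives nor index reduction formulas. A self-correspondence of odd multiplicity that does not dominate the second factor would have odd intersection number with the diagonal, whereas all closed points of $X_e(A)$ have even degree.
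\end{abstract}

\maketitle

\section{Canonical $p$-dimension and correspondences}

This section fixes terminology and lists the intersection theory that will be used. A \emph{variety} is an integral separated scheme of finite type over a field. There is no restriction on the characteristic. Canonical dimension and canonical $p$-dimension were introduced in \cite{BR05,KM06}, and we use their geometric description.

\begin{dfn}\label{cddef}
Let $X$ be a smooth complete $F$-variety and $p$ a prime. Consider all varieties $X'$ with two morphisms $g,f:X'\to X$, where $g$ is dominant and the induced extension $F(X')/F(X)$ has finite degree prime to $p$. The least value of $\dim\overline{f(X')}$ is the \emph{canonical $p$-dimension} $\cdim_p(X)$. Allowing only birational $g$ gives the \emph{canonical dimension} $\cdim(X)$. One calls $X$ \emph{$p$-incompressible} if $\cdim_p(X)=\dim(X)$.
\end{dfn}

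Since $\cdim(X)$ lies between $\cdim_p(X)$ and $\dim(X)$, the three numbers agree when $X$ is $p$-incompressible.

By a \emph{correspondence} on $X$ we mean a cycle $\delta$ of dimension $\dim X$ on $X\times X$. Its \emph{multiplicity} is defined by $p_{1*}\delta=\mult(\delta)[X]$, where $p_1$ is the first projection. We write $\Delta$ for the diagonal.

We use the projection formula \cite[Prop.~8.3(c)]{F98}, the invariance of multiplicities and intersection numbers under field extension \cite[Ex.~6.2.9]{F98}, and the following two facts about closed subsets $C,C'$ of a scheme $W$ of finite type over a field.
\begin{itemize}
\item[(L)] A cycle class on $W$ that vanishes on $W\setminus C$ is represented by a cycle on $C$ \cite[Prop.~1.8]{F98}.
\item[(S)] If $W$ is a smooth variety, the intersection product of a cycle on $C$ with a cycle on $C'$ is represented by a cycle on $C\cap C'$ \cite[\S 8.1]{F98}.
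\end{itemize}
Neither fact requires any smoothness of $C$ or $C'$.

\section{Reductions}

The statements of this section are standard, and we include their proofs. The first one passes from morphisms to cycles.

\begin{proposition}\label{corr}
If a smooth complete variety $X$ is not $2$-incompressible, then some correspondence of odd multiplicity is supported on $X\times Y$ for a closed subset $Y\subsetneq X$.
\end{proposition}

\begin{proof}
Take $g,f$ as in Definition \ref{cddef}, with $p=2$ and $Y:=\overline{f(X')}\neq X$. Let $Z\subset X\times Y$ be the closure of the image of $(g,f)$. Then $F(X)\subset F(Z)\subset F(X')$, so $\dim Z=\dim X$ and $\mult([Z])=[F(Z):F(X)]$ is odd.
\end{proof}

Let $B$ be a central simple algebra over a field $K$. The \emph{reduced dimension} of a finitely generated right $B$-module is its $K$-dimension divided by $\deg B$. By Wedderburn's theorem, such a module is a direct sum of copies of the simple module, which has reduced dimension $\ind B$. Let $L/K$ be finite. Extending scalars on the simple $B$-module and restricting scalars on the simple $B_L$-module, we get
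\begin{equation}\label{index}
\ind B_L \mid \ind B\qquad\text{and}\qquad \ind B\mid [L:K]\cdot\ind B_L .
\end{equation}
So an index that is a power of $2$ is unchanged by an extension of odd degree, and is unchanged or halved by a quadratic extension.

From now on, $A$ is a central division $F$-algebra of index $2e$, a power of $2$, and $X:=X_e(A)$ is the variety of its right ideals of reduced dimension $e$. This is the closed subscheme of the Grassmannian of half-dimensional subspaces of $A$ defined by stability under right multiplication. It is a twisted form of $\operatorname{Gr}(e,2e)$ \cite[\S 1.C]{KMRT98}, hence smooth, projective and geometrically integral of dimension $e^2$.

\begin{proposition}\label{fields}
Every closed point of $X$ has even degree, and there is a finite extension $K/F$ with $\ind A_K=e$.
\end{proposition}

\begin{proof}
If $L$ is the residue field of a closed point of $X$, then $A_L$ has a right ideal of reduced dimension $e$. So $\ind A_L$ divides $e$, and $[L:F]$ is even by (\ref{index}).

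Next, let $E/F$ be a finite Galois extension splitting $A$, and let $F_0$ be the fixed field of a Sylow $2$-subgroup of its Galois group. Then $[F_0:F]$ is odd, and there is a tower of quadratic extensions $F_0\subset F_1\subset\dots\subset F_r=E$. Along this tower the index of $A$ goes from $2e$ to $1$, and at each step it is unchanged or halved. It therefore takes the value $e$.
\end{proof}

Every zero-cycle on $X\times X$ has even degree, as one sees by projecting it to $X$.

\emph{It thus suffices to show that a correspondence $\delta$ as in Proposition \ref{corr} would have odd intersection number with $\Delta$. This number may be computed over a field where $A$ has index $e$.}

\section{Known results for generalized Severi-Brauer varieties}

Theorem \ref{main} below is due to Mathews \cite{Ma09}. He shows that every correspondence $\delta$ on $X$ and its transpose $\delta^t$ satisfy
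\begin{equation}\label{sym}
\mult(\delta)\equiv\mult(\delta^t)\pmod 2 .
\end{equation}
Karpenko had proved the same congruence for anisotropic quadrics of first Witt index $1$ \cite[Th.~6.4]{K00}. Mathews lists double cosets in the Weyl group, decomposes the motive of $X\times X$ by the theorem of Chernousov and Merkurjev \cite{CM06}, and checks (\ref{sym}) on each summand with the help of the index reduction formula of \cite{SV92}.

Karpenko \cite[Th.~4.3]{K13} proves more generally that $X_{p^m}(D)$ is $p$-incompressible for every central division algebra $D$ of degree $p^n$ and every $m<n$; part of that proof is shortened in \cite{K}. Specialized to $X$, his method gives the shortest earlier proof that we know, which runs as follows. A correspondence violating (\ref{sym}) produces a summand of the motive of $X$ modulo $2$ that, over a splitting field, contains the first Tate motive but not the last. Over a field where $A$ has index $e$, the motive of $X$ decomposes into these two Tate motives and shifted motives of varieties without points of odd degree. Motivic summands of such varieties, and of $X$ over $F$, have even rank \cite[Lemma~2.21]{K13}. The Krull-Schmidt principle then gives a contradiction.

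We keep two ideas from these proofs. Both exploit the lack of points of odd degree on auxiliary varieties once the index has dropped to $e$, and Proposition \ref{cell} is an elementary form of this. Intersecting with the diagonal, in order to compare with degrees of closed points, is what Karpenko does for projectors in \cite[Lemma~2.21]{K13}. In addition, formula (\ref{diag}) below is a very simple decomposition of the diagonal in the sense of Bloch and Srinivas \cite{BS83}, and (S) was applied to canonical dimension in the proof of \cite[Th.~5.8]{KM06}.

The step that we have not seen elsewhere is to choose an affine chart \emph{depending on the correspondence}, so that the complement of the chart contributes nothing modulo $2$. That complement then need not be decomposed at all, and no projectors, ranks or Krull-Schmidt principle are required. The argument uses the hypothesis $\ind A=2e$, and we do not claim a new proof of Karpenko's general theorem.

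\section{$2$-Incompressibility of $X_e(A)$ by counting fixed points}

A continuous self-map of a sphere that misses a point has Lefschetz number $1$, because the complement of that point is contractible. We imitate this classical argument. When $\ind A_K=e$, the variety $X_K$ plays the role of the sphere: as far as points of odd degree can tell, it is an affine space with one point added.

\begin{theorem}[Mathews]\label{main}
If $A$ is a central division algebra of index $2e$ over any field, where $e=2^a$, then $X=X_e(A)$ is $2$-incompressible. Consequently
$$\cdim_2(X)=\cdim(X)=\dim(X)=e^2=4^a.$$
\end{theorem}

We first count fixed points in the presence of an affine chart.

\begin{proposition}\label{fixed}
Let $V$ be a smooth complete variety over a field $K$, with an open subset $U\simeq\Aff^d_K$. Let $Y\subset V$ be a closed subset such that all closed points of $Y\setminus U$ have even degree. Then every correspondence $\delta$ supported on $V\times Y$ satisfies
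$$\deg(\delta\cdot\Delta)\equiv\mult(\delta)\pmod 2 .$$
\end{proposition}

\begin{proof}
Identify $U$ with $\Aff^d_K$, and let $o$ be the origin. The graph $\{(tu,u,t)\}$ of the morphism $U\times\Aff^1\to V$, $(u,t)\mapsto tu$, is a closed subvariety of $V\times U\times\Aff^1$. Its fibers over $t=1$ and $t=0$ are $\Delta\cap(V\times U)$ and $o\times U$, so these two cycles are rationally equivalent on $V\times U$. By (L),
\begin{equation}\label{diag}
\Delta=[o\times V]+\rho\quad\text{in }\CH_d(V\times V),
\end{equation}
where $\rho$ is a cycle on $V\times(V\setminus U)$.

Multiply (\ref{diag}) by $\delta$. Since $[o\times V]=p_1^*[o]$, the projection formula gives
$$\deg(\delta\cdot[o\times V])=\deg(p_{1*}\delta\cdot[o])=\mult(\delta).$$
By (S), the product $\delta\cdot\rho$ is represented by a zero-cycle on $V\times(Y\setminus U)$. Projecting this cycle to $Y\setminus U$ shows that its degree is even.
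\end{proof}

Suitable charts are supplied by Schur's lemma.

\begin{proposition}\label{cell}
Let $K/F$ be a field extension with $\ind A_K=e$. For each $I\in X(K)$ there is an open subset $U_I\simeq\Aff_K^{e^2}$ of $X_K$ that contains every closed point of odd degree other than $I$. Moreover, $X(K)$ is dense in $X_K$.
\end{proposition}

\begin{proof}
Let $U_I\subset X_K$ be the open subset of ideals complementary to $I$. By semisimplicity, $A_K=I\oplus I'$ for some right ideal $I'$. In the Grassmannian, the subspaces complementary to $I$ form the standard chart of graphs of linear maps $I'\to I$. A graph is a right ideal exactly when the map is $A_K$-linear, and this holds over every commutative $K$-algebra. So $U_I$ is the affine space of the vector space $\Hom_{A_K}(I',I)$. Being open in $X_K$, it has dimension $e^2$.

Let $x\notin U_I$ be a closed point of odd degree over $K$, with residue field $L$ and corresponding ideal $J\subset A_L$. The half-dimensional subspaces $J$ and $I_L$ are not complementary, so $J\cap I_L\neq0$. By (\ref{index}) we have $\ind A_L=e$, so both $J$ and $I_L$ are simple $A_L$-modules. Hence $J=I_L$, which means that $x$ is the point $I$.

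Finally, any minimal right ideal of $A_K$ is a point $I\in X(K)$. The field $F$ is infinite, because finite division rings are commutative. So the $K$-points of the affine space $U_I$ are dense in $X_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ is not $2$-incompressible. Proposition \ref{corr} gives a closed subset $Y\subsetneq X$ and a correspondence $\delta$ of odd multiplicity supported on $X\times Y$. Take $K$ as in Proposition \ref{fields}. By Proposition \ref{cell}, we can choose $I\in X(K)$ outside $Y_K$, and then all closed points of $Y_K\setminus U_I$ have even degree over $K$. Proposition \ref{fixed} yields
$$\deg(\delta\cdot\Delta)=\deg(\delta_K\cdot\Delta_K)\equiv\mult(\delta_K)=\mult(\delta)\equiv1\pmod 2 .$$
Thus $p_{1*}(\delta\cdot\Delta)$ is a zero-cycle class of odd degree on $X$, contrary to Proposition \ref{fields}.
\end{proof}

\begin{remark}
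The congruence (\ref{sym}) was not needed, but it follows by using a chart in each factor. By linearity we may assume $\delta=[Z]$ for a subvariety $Z$. With $K$ as above and $V:=X_K$, choose a $K$-point $(I_1,I_2)$ of $V\times V$ outside $Z_K$, and put $H_i:=V\setminus U_{I_i}$. Write (\ref{diag}) for $U=U_{I_2}$, so that $\rho$ is a cycle on $V\times H_2$. Since $U_{I_1}$ is an affine space, the pull-back $\CH_0(H_2)\to\CH_{e^2}(U_{I_1}\times H_2)$ is surjective \cite[Prop.~1.9]{F98}. Applying (L) on $V\times H_2$, we obtain
$$\Delta=[o\times V]+[V]\times z+\rho',$$
where $z$ is a zero-cycle and $\rho'$ is a cycle on $H_1\times H_2$. Pushing forward by $p_1$ shows that $\deg z=1$. The only closed point of odd degree on $H_1\times H_2$ is $(I_1,I_2)$, which is not on $Z_K$, so $\deg(\delta_K\cdot\rho')$ is even by (S). Therefore
$$\mult(\delta)+\mult(\delta^t)\equiv\deg(\delta\cdot\Delta)\equiv0\pmod 2 .$$
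\end{remark}

\end{document}
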